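\documentclass[a4paper,11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}

\title[Counting colorings with no rainbow $K_4$]{A short proof of the counting theorem for edge-colorings with no rainbow $K_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\rho_{r,4}(K_n)$ denote the number of $r$-edge-colorings of $K_n$ in which no copy of $K_4$ gets six distinct colors. Benevides and Bastos recently proved that $\rho_{r,4}(K_n)=(\binom r5+o(1))5^{\binom n2}$ when $6\le r\le24$, whereas $\rho_{r,4}(K_n)=r^{n^2/4+o(n^2)}$ for fixed $r\ge25$. Their argument relies on hypergraph containers, the regularity and removal lemmas, a stability result and a case analysis of the colorings that are close to using five colors. We give a short elementary proof of their full theorem that needs none of these. Both regimes follow from one estimate for the number of ways to join a few vertices to a suitably colored clique of bounded size. The only result used without proof is the K\H{o}v\'ari--S\'os--Tur\'an theorem.
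\end{abstract}

\maketitle

\section{Introduction}

An \emph{$r$-coloring} of a graph assigns to each edge an element of $[r]=\{1,\dots,r\}$, with no restriction on adjacent edges. A subgraph is \emph{rainbow} if its edges have pairwise distinct colors. We write $\rho_{r,k}(K_n)$ for the number of $r$-colorings of $K_n$ without a rainbow $K_k$, and we call a coloring \emph{valid} if it has no rainbow $K_4$.

Any coloring with at most five colors is valid. Benevides and Bastos~\cite{BB} showed that these account for almost all valid $r$-colorings of $K_n$ precisely when $r\le24$. The purpose of this paper is to give a simpler proof of their theorem.

\begin{theorem}[Benevides and Bastos~\cite{BB}]\label{thm:main}
Let $r\ge1$ be an integer and let $\eps>0$. If $n$ is large enough in terms of $r$ and $\eps$, and $N=\binom n2$, then:
\begin{enumerate}[(i)]
\item for $r\le5$, we have $\rho_{r,4}(K_n)=r^N$;
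\item for $6\le r\le24$,
\[
\left(\binom r5-\eps\right)5^N\le\rho_{r,4}(K_n)\le\left(\binom r5+\eps\right)5^N;
\]
\item for $r\ge25$,
\[
\frac12\binom{n}{\lfloor n/2\rfloor}\left(1-\frac1r\right)^{n-1}r^{\lfloor n^2/4\rfloor}
\le\rho_{r,4}(K_n)\le r^{(1/4+\eps)n^2}.
\]
\end{enumerate}
\end{theorem}

The proof is built on \emph{blocks}. A block consists of two sets of $m$ vertices, with $m$ a large constant, joined by a random-like pattern in five colors. Colorings without blocks are scarce: there are at most $4^{N+o(n^2)}$ of them. On the other hand, a vertex can be joined to a block in at most $\max\{r,25\}^{m+o(m)}$ valid ways. Taking a maximal family of disjoint blocks then gives~(iii). If $r\le24$, a set of vertices that already spans six colors can be joined to a block in exponentially fewer ways, and this gives~(ii) through a recurrence. All three estimates come from the same version of the Sauer--Shelah lemma, whose short proof is included.

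\subsection*{Motivation and related work}

Colorings without rainbow triangles are known as Gallai colorings. For fixed $r$, almost all of them use only two colors. This was proved by Balogh and Li~\cite{BL} with containers, and by Bastos, Benevides and Han~\cite{BBH} by counting extensions to a new vertex. Falgas-Ravry, O'Connell and Uzzell~\cite{FOU} reduced the exponential growth rate in problems of this kind to an extremal problem on \emph{templates}, which assign a set of colors to each edge. Cao, Lu and Zhang~\cite{CLZ} studied that problem for a general forbidden rainbow graph. For $K_4$, their results give $\rho_{r,4}(K_n)=5^{N+o(n^2)}$ when $6\le r\le11$.

The proof of Theorem~\ref{thm:main} in~\cite{BB} also works with templates, which are supplied by a container theorem of H\`an, Hoppen, M\"uller and Schmidt~\cite{HHMS}. The regularity and removal lemmas are used to show that edges with at least six available colors are compensated by edges with only one. Part~(ii) further requires a stability lemma for templates and a count, in four cases, of the colorings with few edges outside a fixed set of five colors. Implication~\eqref{eq:local} below can be seen as a local counterpart of that compensation, and it is proved by a similar greedy choice of a rainbow $K_4$. The stability lemma and the four cases are replaced by the recurrence of Section~\ref{sec:five}.

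Our general strategy comes from the enumeration of hereditary graph properties. The use of the Sauer--Shelah lemma~\cite{Sauer,Shelah} to count graphs that avoid a bipartite pattern goes back to Alekseev~\cite{Alekseev}; see~\cite{AS} for colored graphs. Alon, Balogh, Bollob\'as and Morris~\cite{ABBM} combine such a count with a maximal family of disjoint copies of the pattern and a bound on the choices for the edges leaving those copies. Lemmas~\ref{lem:free} and~\ref{lem:packing} adapt these ideas. Deleting a bounded set of vertices with few extensions, as in Section~\ref{sec:five}, is in the tradition of Erd\H{o}s, Kleitman and Rothschild~\cite{EKR}. What is specific to the present proof is the choice of the pattern and Lemma~\ref{lem:join}, which handles both regimes.

\subsection{The lower bounds in Theorem~\ref{thm:main}}

Part~(i) holds because $K_4$ has six edges. For completeness, we recall the two constructions of~\cite{BB}.

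For each set of five colors, at least $5^N-5\cdot4^N$ colorings use exactly those colors. Summing over the $\binom r5$ sets gives the lower bound in~(ii).

For~(iii), take one of the at least $\frac12\binom n{\lfloor n/2\rfloor}$ unordered partitions of the vertices into parts of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$, and fix a spanning tree made of crossing edges. Give color $1$ to the edges inside the parts, colors other than $1$ to the tree edges, and arbitrary colors to the rest. This can be done in $(1-1/r)^{n-1}r^{\lfloor n^2/4\rfloor}$ ways. Each resulting coloring is valid, since any four vertices span at least two edges inside the parts. The edges not colored $1$ form a connected spanning bipartite graph, from which the partition can be recovered. Hence no coloring is counted twice.

\section{Preliminary results and notation}

From now on $r\ge6$ is fixed, and
\[
\kappa=\max\{r,25\}.
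\]
All implicit constants may depend on $r$.

\subsection{Extremal tools}

We use the following classical bound.

\begin{theorem}[K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}]\label{thm:KST}
For each fixed $m$, a graph on at most $n$ vertices with no copy of $K_{m,m}$ has $O(n^{2-1/m})$ edges.
\end{theorem}

Let $\Sigma$ and $E$ be finite sets, whose elements we call \emph{letters} and \emph{coordinates}. A family $\F\subseteq\Sigma^E$ \emph{shatters $D\subseteq E$ with $P\subseteq\Sigma$} if every map $D\to P$ is the restriction of a member of $\F$. The next lemma is a convenient form of the generalized Sauer--Shelah lemma of Daniely, Schapira and Shahaf~\cite{DSS} (see also~\cite{CP}). It is proved by the usual induction.

\begin{lemma}[Shattering]\label{lem:sauer}
Let $q\ge1$ be an integer, let $d\ge0$, and put $c=\binom{|\Sigma|}{q+1}$. If $\F\subseteq\Sigma^E$ shatters no set of more than $d$ coordinates with a set of $q+1$ letters, then
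\[
|\F|\le q^{|E|}\,(|E|+1)^{cd}.
\]
\end{lemma}

\begin{proof}
Throughout, $P$ ranges over the $c$ subsets of $\Sigma$ of size $q+1$. Let $s_P(\F)$ be the number of sets that $\F$ shatters with $P$, and let $\pi(\F)=\prod_Ps_P(\F)$. The hypothesis gives $s_P(\F)\le(|E|+1)^d$, so it is enough to prove that every family satisfies
\[
|\F|\le q^{|E|}\pi(\F).
\]
We use induction on $|E|$, the case $E=\emptyset$ being trivial.

Fix $e\in E$ and let $\F'$ be the family of restrictions of members of $\F$ to $E\setminus\{e\}$. Let $\F_P\subseteq\F'$ consist of the restrictions that can be extended to a member of $\F$ by each letter of $P$. A restriction with exactly $x$ extensions lies in $\binom x{q+1}$ of the families $\F_P$, and $x\le q+\binom x{q+1}$. Together with the induction hypothesis, this gives
\[
|\F|\le q|\F'|+\sum_P|\F_P|\le q^{|E|}\Bigl(\pi(\F')+\sum_P\pi(\F_P)\Bigr).
\]
If $\F'$ shatters $D$ with $P$, then so does $\F$. If $\F_P$ shatters $D$ with $P$, then $\F$ shatters $D\cup\{e\}$ with $P$. Therefore
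\[
\pi(\F)\ge\prod_P\bigl(s_P(\F')+s_P(\F_P)\bigr)
\ge\pi(\F')+\sum_Ps_P(\F_P)\prod_{P'\ne P}s_{P'}(\F').
\]
As $\F_P\subseteq\F'$, the summand indexed by $P$ is at least $\pi(\F_P)$. This completes the induction.
\end{proof}

\subsection{Blocks}

\begin{definition}\label{def:rich}
Let $C$ be a set of five colors and let $K_m$ have vertex set $[m]$. A coloring $h:E(K_m)\to C$ is \emph{rich} if every $I\subseteq[m]$ with $|I|\ge3\lceil\sqrt m\,\rceil$ contains distinct $i,j$ such that
\begin{equation}\label{eq:rich}
\bigl\{\bigl(h(i\ell),h(j\ell)\bigr):\ell\in I\setminus\{i,j\}\bigr\}=C\times C.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:rich}
There is an $m_0$ such that, for every $m\ge m_0$ and every set $C$ of five colors, a rich coloring $h:E(K_m)\to C$ exists.
\end{lemma}

\begin{proof}
Put $k=\lceil\sqrt m\,\rceil$ and choose $h$ uniformly at random. It suffices to consider sets $I$ of size exactly $3k$. Split such a set into $k$ pairs and a set $L$ of size $k$. For each pair $\{i,j\}$, the probability that $(h(i\ell),h(j\ell))$ misses some element of $C\times C$ as $\ell$ runs over $L$ is at most $25(24/25)^k$. These $k$ events involve disjoint sets of edges, so they are independent. Thus $h$ fails to be rich with probability at most
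\[
m^{3k}\bigl(25(24/25)^k\bigr)^k=\bigl(25m^3(24/25)^k\bigr)^k,
\]
which is less than $1$ for large $m$.
\end{proof}

\begin{definition}\label{def:block}
Let $\varphi$ be an $r$-coloring of a complete graph. A set $Q$ of $2m$ vertices is an \emph{$m$-block} if it can be listed as $a_1,\dots,a_m,b_1,\dots,b_m$ so that
\[
\varphi(a_ib_j)=\varphi(a_jb_i)=h(ij)\qquad\text{for all }i\ne j,
\]
for some $C\in\binom{[r]}5$ and some rich coloring $h:E(K_m)\to C$.
\end{definition}

Nothing is required of the other edges inside $Q$. Note that the definition is symmetric in the $a_i$ and the $b_i$.

\begin{lemma}[Colorings without blocks]\label{lem:free}
Fix $m\ge m_0$. For $0\le u\le n$, the number of $r$-colorings of $K_u$ with no $m$-block is at most $4^{\binom u2}e^{o(n^2)}$, where the error term does not depend on $u$.
\end{lemma}

\begin{proof}
Let $\F\subseteq[r]^{E(K_u)}$ be the family of these colorings, and suppose that $\F$ shatters a set $D$ of edges with a set $C$ of five colors. If $D$ contained a $K_{m,m}$, we could color this copy according to a rich coloring with colors in $C$, and some member of $\F$ would have an $m$-block. Hence $|D|=O(n^{2-1/m})$ by Theorem~\ref{thm:KST}. Lemma~\ref{lem:sauer} with $q=4$ now gives
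\[
|\F|\le4^{\binom u2}\exp\bigl(O(n^{2-1/m}\log n)\bigr).\qedhere
\]
\end{proof}

\subsection{Joining vertices to a block}

Let $S$ and $Q$ be disjoint sets of vertices, and suppose that the edges inside $S$ and inside $Q$ have been colored. We denote by $w(S,Q)$ the number of ways to color the edges between $S$ and $Q$ so as to obtain a valid $r$-coloring of the complete graph on $S\cup Q$. The following lemma is the main step of the proof.

\begin{lemma}[Joining lemma]\label{lem:join}
Fix $s\ge1$. Suppose that $|S|=s$ and that $Q$ is an $m$-block.
\begin{enumerate}[(a)]
\item We have $w(S,Q)\le\kappa^{sm}e^{o(m)}$.
\item If $r\le24$ and at least six colors appear inside $S$, then $w(S,Q)\le(25^s-1)^me^{o(m)}$.
\end{enumerate}
Here $m\to\infty$, and the error terms depend only on $r$, $s$ and $m$.
\end{lemma}

\begin{proof}
Fix $C$, $h$ and a listing of $Q$ as in Definition~\ref{def:block}. Encode each valid coloring $\varphi$ counted by $w(S,Q)$ as a word of length $m$ over the alphabet $\Sigma=([r]\times[r])^S$, whose $i$-th letter is
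\[
\bigl(\varphi(za_i),\varphi(zb_i)\bigr)_{z\in S}.
\]
Let $\F$ be the family of these words. Suppose that $\F$ shatters a set $I\subseteq[m]$ with a non-empty set $P\subseteq\Sigma$, where $|I|\ge3\lceil\sqrt m\,\rceil$. We will show that $|P|\le\kappa^s$, and that $|P|\le25^s-1$ under the hypotheses of~(b). Both statements then follow from Lemma~\ref{lem:sauer}, since $(m+1)^{O(\sqrt m)}=e^{o(m)}$.

Fix distinct $i,j\in I$ satisfying~\eqref{eq:rich}. For $z\in S$, let $A_z$ and $B_z$ be the sets of colors that occur as the first and as the second entry, respectively, of the $z$-component of a letter in $P$. Thus
\begin{equation}\label{eq:box}
P\subseteq\prod_{z\in S}(A_z\times B_z).
\end{equation}
We claim that
\begin{equation}\label{eq:local}
|A_z|\ge4\ \text{ and }\ |B_z|\ge2\quad\Longrightarrow\quad A_z\subseteq C.
\end{equation}
Suppose otherwise. Let $c_1$ be the color of $a_ia_j$, and choose $c_2\in B_z\setminus\{c_1\}$. Then choose distinct $c_3,c_4\in A_z\setminus\{c_1,c_2\}$, taking $c_3\notin C$ if both $c_1$ and $c_2$ are in $C$. At most three of these four colors are in $C$, so $C$ contains two further colors $c_5,c_6$. By~\eqref{eq:rich}, there is an $\ell\in I\setminus\{i,j\}$ such that $a_ib_\ell$ has color $c_5$ and $a_jb_\ell$ has color $c_6$. Since $I$ is shattered, we may prescribe arbitrary letters of $P$ at the three distinct coordinates $i,j,\ell$. In particular, some valid coloring $\varphi$ has
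\[
\varphi(zb_\ell)=c_2,\qquad\varphi(za_i)=c_3,\qquad\varphi(za_j)=c_4.
\]
But then $\{z,a_i,a_j,b_\ell\}$ spans a rainbow $K_4$. This proves~\eqref{eq:local}. By symmetry, it also holds with $A_z$ and $B_z$ interchanged.

It follows that, for every $z\in S$,
\begin{equation}\label{eq:dichotomy}
|A_z||B_z|\le\max\{r,24\}\qquad\text{or}\qquad A_z=B_z=C.
\end{equation}
Indeed, if the product exceeds both $r$ and $24$, then each set has at least two elements and the larger one has at least five. By~\eqref{eq:local} the larger one is $C$. The other then has at least five elements too, so it is also $C$.

From~\eqref{eq:box} and~\eqref{eq:dichotomy} we get $|P|\le\kappa^s$, which proves~(a).

For~(b), suppose that $|P|\ge25^s$. As $r\le24$, \eqref{eq:box} and~\eqref{eq:dichotomy} force $P=(C\times C)^S$. Since six colors appear inside $S$, some edge $zz'$ in $S$ has a color outside $C$. The edge $a_ib_j$ has a color in $C$. By prescribing the letters at $i$ and $j$, we obtain a valid coloring in which $za_i$, $z'a_i$, $zb_j$ and $z'b_j$ carry the other four colors of $C$. Then $\{z,z',a_i,b_j\}$ spans a rainbow $K_4$, a contradiction.
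\end{proof}

\subsection{Packings of blocks}

An \emph{$m$-packing} in a coloring is a possibly empty family of pairwise disjoint $m$-blocks. Its \emph{remainder} is the set of vertices that it leaves uncovered. The packing is \emph{maximal} if its remainder contains no $m$-block. Every coloring has a maximal $m$-packing.

\begin{lemma}\label{lem:packing}
Fix $\lambda>\sqrt\kappa$, and then fix a sufficiently large $m$. For $0\le u\le n$, the number of valid $r$-colorings of $K_n$ that have a maximal $m$-packing with a remainder of size $u$ is at most
\[
\lambda^N\,(4/5)^{\binom u2}\,e^{o(n^2)},
\]
where the error term does not depend on $u$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:join}(a), we may assume that $m\ge m_0$ is so large that $w(\{z\},Q)\le\lambda^{2m}$ for every $m$-block $Q$ and every vertex $z\notin Q$.

There are at most $n!$ choices for the blocks $Q_1,\dots,Q_t$ and the remainder $R$, as sets of vertices. The edges inside the blocks can be colored in at most $r^{mn}$ ways. By Lemma~\ref{lem:free}, those inside $R$ can be colored in at most $4^{\binom u2}e^{o(n^2)}$ ways.

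The other edges, of which there are at most $N-\binom u2$, split into stars with $2m$ edges each: for every $i$ and every $z\in Q_{i+1}\cup\dots\cup Q_t\cup R$, take the edges from $z$ to $Q_i$. Given the colors inside $Q_i$, such a star can be colored in at most $\lambda^{2m}$ ways. The total is therefore at most
\[
n!\,r^{mn}\,4^{\binom u2}\,\lambda^{N-\binom u2}\,e^{o(n^2)}.
\]
The lemma follows because $n!\,r^{mn}=e^{o(n^2)}$ and $\lambda>5$.
\end{proof}

\section{The bipartite regime (\texorpdfstring{$r\ge25$}{r>=25})}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}(iii)]
Here $\kappa=r$. Apply Lemma~\ref{lem:packing} with $\lambda=r^{1/2+\eps}$ and sum over $u$. For large $n$, this gives
\[
\rho_{r,4}(K_n)\le(n+1)\lambda^Ne^{o(n^2)}\le r^{(1/4+\eps/2)n^2+o(n^2)}\le r^{(1/4+\eps)n^2}.\qedhere
\]
\end{proof}

\section{The five-color regime (\texorpdfstring{$6\le r\le24$}{6<=r<=24})}\label{sec:five}

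If a coloring uses at least six colors, then six colors already appear inside some set of twelve vertices. We delete such a set and use Lemma~\ref{lem:join}(b) to count the ways of putting it back. The result is the following lemma, which implies the upper bound in Theorem~\ref{thm:main}(ii) and so completes the proof of the theorem.

\begin{lemma}\label{lem:five}
For $6\le r\le24$, there is a $c>0$ such that
\[
\rho_{r,4}(K_n)\le\left(\binom r5+O(e^{-cn})\right)5^N.
\]
\end{lemma}

\begin{proof}
Here $\kappa=25$. Choose, in this order, constants $\mu$, $\gamma\in(0,1)$ and $\lambda>5$ such that
\[
\sqrt{25^{12}-1}<\mu<5^{12},\qquad
\theta:=\frac{\mu\,r^{12\gamma}}{5^{12}}<1,\qquad
\lambda\,(4/5)^{\gamma^2}<5.
\]
Then fix $m$ large enough that Lemma~\ref{lem:packing} applies and that, by Lemma~\ref{lem:join}(b),
\begin{equation}\label{eq:mu}
w(S,Q)\le\mu^{2m}
\end{equation}
whenever $Q$ is an $m$-block, $|S|=12$, and at least six colors appear inside $S$.

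Call a valid coloring of $K_n$ \emph{exceptional} if it has no $m$-packing with a remainder of size at most $\gamma n$. A maximal $m$-packing in such a coloring has a remainder of size $u>\gamma n$, and so $\binom u2\ge\gamma^2N-n$. By Lemma~\ref{lem:packing}, the number of exceptional colorings is at most
\begin{equation}\label{eq:exceptional}
\bigl(\lambda\,(4/5)^{\gamma^2}\bigr)^Ne^{o(n^2)}\le5^Ne^{-\delta n^2}
\end{equation}
for some $\delta>0$ and all large $n$.

We now count the valid colorings of $K_{n+12}$. At most $\binom r55^{\binom{n+12}2}$ of them use five or fewer colors. Each of the others has a set $S$ of twelve vertices inside which at least six colors appear. There are at most $(n+12)^{12}r^{66}$ choices for $S$ and the colors inside it. Next choose the valid coloring $\psi$ induced on the other $n$ vertices.

If $\psi$ is exceptional, we bound the number of colorings of the $12n$ remaining edges by $r^{12n}$. Otherwise, fix an $m$-packing of $\psi$ with a remainder of size at most $\gamma n$. Applying~\eqref{eq:mu} to each of its at most $n/(2m)$ blocks, we see that the remaining edges can be colored in at most
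\[
\mu^n\,r^{12\gamma n}=\theta^n\,5^{12n}
\]
ways.

Write $x_n=\rho_{r,4}(K_n)/5^{\binom n2}$. We divide our count by $5^{\binom{n+12}2}=5^{N+12n+66}$ and use~\eqref{eq:exceptional}. For some $c>0$ and all large $n$, we obtain
\begin{equation}\label{eq:recurrence}
\begin{aligned}
x_{n+12}&\le\binom r5+(n+12)^{12}r^{66}\bigl(\theta^nx_n+r^{12n}e^{-\delta n^2}\bigr)\\
&\le\binom r5+e^{-cn}(x_n+1).
\end{aligned}
\end{equation}
Once $e^{-cn}\le1/2$, this yields $x_{n+12}\le\max\{x_n,\,2\binom r5+1\}$. Hence the sequence $(x_n)$ is bounded, and~\eqref{eq:recurrence} gives $x_n\le\binom r5+O(e^{-cn})$.
\end{proof}

\section{Concluding remarks}

The threshold $r=25$ can be read off from~\eqref{eq:dichotomy}. A vertex joined to a block may use the five colors of the block toward both sides, which gives $25$ choices for each pair $a_i,b_i$. It may instead use one color toward one side and up to $r$ colors toward the other, which gives at most $r$ choices. These are the local forms of the two constructions in the introduction, and the first is strictly better exactly when $r\le24$.

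Benevides and Bastos~\cite{BB} ask whether the analogous two constructions determine the growth of $\rho_{r,k}(K_n)$ for $k\ge5$. We do not address that question here. Their second construction has $k-2$ parts, so an extension of the present argument would presumably need blocks with more than two sides.

\begin{thebibliography}{99}

\bibitem{Alekseev}
V.~E. Alekseev, \emph{On the entropy values of hereditary classes of graphs}, Discrete Math. Appl. \textbf{3} (1993), 191--199.

\bibitem{AS}
V.~E. Alekseev and S.~V. Sorochan, \emph{On the entropy of hereditary classes of colored graphs}, Discrete Math. Appl. \textbf{10} (2000), 273--277.

\bibitem{ABBM}
N.~Alon, J.~Balogh, B.~Bollob\'as, and R.~Morris, \emph{The structure of almost all graphs in a hereditary property}, J. Combin. Theory Ser. B \textbf{101} (2011), 85--110.

\bibitem{BL}
J.~Balogh and L.~Li, \emph{The typical structure of Gallai colorings and their extremal graphs}, SIAM J. Discrete Math. \textbf{33} (2019), 2416--2443.

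\bibitem{BBH}
J.~O. Bastos, F.~S. Benevides, and J.~Han, \emph{The number of Gallai $k$-colorings of complete graphs}, J. Combin. Theory Ser. B \textbf{144} (2020), 1--13.

\bibitem{BB}
F.~S. Benevides and J.~O. Bastos, \emph{Counting edge-colorings of a complete graph avoiding a rainbow $K_4$}, arXiv preprint, September 2026.

\bibitem{CLZ}
M.~Cao, M.~Lu, and H.~Zhang, \emph{Entropy transference for rainbow-$H$-free colourings of random graphs}, arXiv:2608.04845, 2026.

\bibitem{CP}
M.~Charikar and C.~Pabbaraju, \emph{A characterization of list learnability}, arXiv:2211.04956, 2022.

\bibitem{DSS}
A.~Daniely, M.~Schapira, and G.~Shahaf, \emph{Inapproximability of truthful mechanisms via generalizations of the VC dimension}, arXiv:1412.6265, 2014.

\bibitem{EKR}
P.~Erd\H{o}s, D.~J. Kleitman, and B.~L. Rothschild, \emph{Asymptotic enumeration of $K_n$-free graphs}, Colloquio Internazionale sulle Teorie Combinatorie (Rome, 1973), Tomo II, Accad. Naz. Lincei, Rome, 1976, pp.~19--27.

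\bibitem{FOU}
V.~Falgas-Ravry, K.~O'Connell, and A.~Uzzell, \emph{Multicolor containers, extremal entropy, and counting}, Random Structures Algorithms \textbf{54} (2019), 676--720.

\bibitem{HHMS}
H.~H\`an, C.~Hoppen, N.~M. M\"uller, and D.~R. Schmidt, \emph{Maximum number of edge colorings avoiding rainbow copies of $K_4$}, arXiv:2503.19244, 2025.

\bibitem{KST}
T.~K\H{o}v\'ari, V.~T. S\'os, and P.~Tur\'an, \emph{On a problem of K.~Zarankiewicz}, Colloq. Math. \textbf{3} (1954), 50--57.

\bibitem{Sauer}
N.~Sauer, \emph{On the density of families of sets}, J. Combin. Theory Ser. A \textbf{13} (1972), 145--147.

\bibitem{Shelah}
S.~Shelah, \emph{A combinatorial problem; stability and order for models and theories in infinitary languages}, Pacific J. Math. \textbf{41} (1972), 247--261.

\end{thebibliography}

\end{document}
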